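\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathbb W}
\newcommand{\fr}{\mathfrak}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\|\hat f-f_\ast\|_{L_2(\Pi)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
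\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp risk bounds for the continuous LASSO]{Gaussian Complexity and Sharp Risk Bounds\\ for $L_1$-Penalized Functional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the continuous LASSO in functional regression with subgaussian design. We prove an oracle inequality with leading constant one that holds for every value of the regularization parameter and places no eigenvalue condition on the covariance. It implies the main inequality of Koltchinskii and Minsker, with fewer terms and under weaker conditions. Its remainder is exactly the risk of the LASSO in a Gaussian shift model, averaged over the amplitude of the oracle. For stationary fields on $\R^d$ with spectral density of order $(1+|z|^2)^{-p}$, we bound the remainder from both sides by an explicit sum over dyadic cubes. For $k$ spikes, this improves the rate $n^{-(2p+d)/(2p+2d)}$ to $k\log n/n$, and spikes of the same sign need not be separated. The logarithm is present in the true error if $p-d/2<2$ and absent if $p-d/2>2$. For nonnegative slopes carried by a set of fractional dimension, the estimator attains the minimax rate adaptively.

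\smallskip
\noindent\textbf{Keywords:} Functional regression, LASSO, oracle inequality, offset complexity, stationary random fields.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 62J07, 62G05, 60G15.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X(t):t\in\T\}$ be a stochastic process with distribution $\Pi$ and let $Y$ be a real random variable. Write
\[
Y=f_\ast(X)+\xi,\qquad f_\ast(X):=\E(Y|X),\qquad \sigma_\xi^2:=\Var(\xi),\qquad \sigma_Y^2:=\Var(Y).
\]
Equip $\T$ with the pseudometric $d_X(s,t):=\Var^{1/2}(X(s)-X(t))$, and let $\M$ be the space of finite signed Borel measures on $\T$ with the total variation norm $\|\cdot\|_1$. A slope $\lambda\in\M$ and an intercept $a\in\R$ define the predictor
\[
f_{\lambda,a}(X):=a+\dotp{X}{\lambda},\qquad \dotp{x}{\lambda}:=\int_\T x\,d\lambda .
\]
Given i.i.d. copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$, a convex set $\D\subset\M$ and $\eps>0$, the \emph{continuous LASSO} is $\hat f:=f_{\hat\lambda,\hat a}$, where
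\begin{equation}\label{lasso}
(\hat\lambda,\hat a)\in\argmin_{\lambda\in\D,\,a\in\R}\Bigl[\frac1n\sum_{j=1}^n\bigl(Y_j-f_{\lambda,a}(X_j)\bigr)^2+\eps\|\lambda\|_1\Bigr].
\end{equation}
Slope functions from a space $L_1(\mu)$ are covered by viewing them as densities. For finite $\T$, this is the usual LASSO.

Koltchinskii and Minsker \cite[Theorem 3.2]{KM} proved the following for subgaussian design and $0\in\D\subset L_1(\mu)$. Let $s\ge1$, let $\bar s:=s+3\log(\log_2n+2)+3$ be at most $\fr c\sqrt n/\log n$, and let $\eps\ge D\sigma_YS(\T)\sqrt{s/n}$. Then, with probability at least $1-e^{-s}$,
\begin{equation}\label{KM}
\begin{split}
\err^2\le\inf_{\lambda,w,a}\Bigl[\|f_{\lambda,a}-f_\ast\|_{L_2(\Pi)}^2&+2\eps^2\fr a^2(w)+\fr C\frac{\sigma_Y^2d(w,\lambda)}{n}\\
&+\fr C\frac{\|\lambda\|_1^2S^2(\T)}{n}\Bigr]+\fr C\frac{\sigma_Y^2\bar s}{n}.
\end{split}
\end{equation}
Here $S(\T)$ is a chaining bound on $\E\|X-\E X\|_\infty$ and $w$ is a subgradient of $\|\cdot\|_1$ at $\lambda$. The alignment coefficient $\fr a(w)$ and the approximate dimension $d(w,\lambda)$ are recalled in Section \ref{sec:compl}. The latter is based on approximating $X$ uniformly on the set $\{|w|\ge1/2\}$, and for rough processes it grows polynomially in $n$ even when $\lambda$ is a single spike. For instance, the rate obtained in \cite[Theorem 6.3]{KM} for spikes and Ornstein--Uhlenbeck design is $n^{-3/4}$, up to a logarithm. We will see that the true rate is $\log n/n$.

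Our main result, Theorem \ref{th:main}, replaces the three middle terms of \eqref{KM} by a single quantity $\Psi$. A first consequence is that \eqref{KM} remains true without the term containing $\|\lambda\|_1^2$, with $s$ in place of $\bar s$, for all $s\le\fr cn$, and with $\eps$ independent of $s$ (Corollary \ref{cor:KM}). Theorems \ref{th:identity} and \ref{th:exact} relate $\Psi$ to the actual error of the estimator. For the stationary fields studied in \cite{KM}, we compute $\Psi$ in Section \ref{sec:stat}. This yields polynomially faster rates, together with matching lower bounds.

Much has been learned about the LASSO since \cite{KM}. For fixed design, Dalalyan, Hebiri and Lederer \cite{DHL} and Ortelli and van de Geer \cite{OvdG} project out a part of the noise and use weighted compatibility constants or interpolating vectors. These works and \cite{GLCS} give nearly parametric rates for univariate total variation denoising and trend filtering, which are fixed design counterparts of our examples with $d=1$ and integer $p$. Butucea, Delmas, Dutfoy and Hardy \cite{BDDH} obtain such rates for separated spikes in a smooth dictionary with a one-dimensional parameter. Bellec, Lecu\'e and Tsybakov \cite{BLT} showed, for Gaussian noise, that $\eps$ need not depend on the confidence level. For random design, Lecu\'e and Mendelson \cite{LM} treat general norms by means of their sparsity equation. Bellec and Kuchibhotla \cite{BK} approximate the estimator by a proximal map when the errors lie in a cone of small Gaussian complexity. Recently, Lecu\'e and Shang \cite{LS} found the order of the error for each signal in the Gaussian linear model with diagonal covariance.

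In comparison, Theorem \ref{th:main} bounds the out-of-sample error with leading constant one, allows misspecification, and needs no cone, separation or eigenvalue condition. It also carries fixed design risk bounds over to this setting (Remark \ref{rem:transfer}). To our knowledge, the bounds of Section \ref{sec:stat}, which cover all dimensions, all degrees of smoothness and general measures, are new for fixed design as well.

The following assumptions are in force throughout. Put $Z:=X-\E X$.

\begin{assumption}\label{as:subg}
There is $\Gamma>0$ such that $\E e^{x\zeta}\le\exp(\Gamma x^2\E\zeta^2)$ for all $x\in\R$ and all $\zeta$ in the closed linear span of $Y-\E Y$ and $Z(t)$, $t\in\T$.
\end{assumption}

Constants that depend on $\Gamma$ alone are called absolute. In contrast to \cite{KM}, the noise $\xi$ may depend on $X$. For $0\le\delta\le\infty$, let
\[
\gamma_2(\delta):=\inf\ \sup_{t\in\T}\sum_{k\ge0}2^{k/2}\bigl(\diam\Delta_k(t)\wedge\delta\bigr).
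\]
The infimum is over nested partitions $\Delta_k$ of $(\T,d_X)$ with $\card\Delta_0=1$ and $\card\Delta_k\le2^{2^k}$, and $\Delta_k(t)$ is the cell containing $t$.

\begin{assumption}\label{as:chain}
$\gamma_2(\infty)<\infty$, and $\gamma_2(\delta)\to0$ as $\delta\to0$.
\end{assumption}

Let $G$ be a centered Gaussian process with the same covariance as $X$. As in \cite{KM}, we work with versions of $X$ and $G$ in the separable space $C_{bu}(\T)$ of bounded uniformly continuous functions. The number $S:=\E\|G\|_\infty$ is at most a constant multiple of $S(\T)$. We also assume that \eqref{lasso} has a solution, and we fix a measurable one. Solutions exist, for example, if $\T$ is compact and $\D=\M$.

\section{Offset complexity, Gaussian shift model and alignment coefficient}\label{sec:compl}

For $u,v\in\M$, denote $Z_u:=\dotp Zu$, $(u,v)_X:=\E Z_uZ_v$ and $\|u\|_X^2:=(u,u)_X$. The reproducing kernel Hilbert space $\mathbb H(K)$ of $G$ has the norm $\|x\|_K=\sup\{\dotp xu:\|u\|_X\le1\}$. For an oracle $\lambda\in\D$, let
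\[
\A(\lambda):=\min_{a\in\R}\|f_{\lambda,a}-f_\ast\|^2_{L_2(\Pi)},\qquad h(u):=\eps\bigl(\|\lambda+u\|_1-\|\lambda\|_1\bigr).
\]
The \emph{offset complexity} of $\lambda$ at noise level $\tau$ is
\begin{equation}\label{Psi}
\Psi(\lambda;\tau):=\E M(\lambda;\tau),\qquad M(\lambda;\tau):=\sup_{u\in\D-\lambda}\Bigl[2\tau\dotp Gu-h(u)-\|u\|_X^2\Bigr].
\end{equation}
Its dependence on $\eps$ is suppressed. It is a penalized Gaussian version of the offset Rademacher complexity of \cite{LRS}. We will see that $0\le\Psi<\infty$.

To explain its meaning, suppose that $\T$ is compact and $\D=\M$. In the \emph{Gaussian shift model}, one observes $y(t)=\E[Z(t)Z_\lambda]+\tau G(t)$, $t\in\T$. The LASSO in this model and its risk are
\[
\tilde\lambda\in\argmin_{\nu\in\M}\bigl[\|\nu\|_X^2-2\dotp y\nu+\eps\|\nu\|_1\bigr],\qquad \mathcal R(\lambda;\tau):=\E\|\tilde\lambda-\lambda\|_X^2 .
\]
For finite $\T$, this is the prediction risk of the LASSO with $n$ fixed design points, Gram matrix $\Cov(X)$ and Gaussian noise of variance $n\tau^2$.

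Call $\lambda$ \emph{reduced} if $\|\lambda\|_1\le\|\nu\|_1$ whenever $\|\nu-\lambda\|_X=0$. Passing from $\lambda$ to such a $\nu$ of minimal norm preserves $\A$ and does not increase $\Psi$. Thus only reduced oracles matter.

\begin{theorem}\label{th:identity}
Let $\T$ be compact and $\D=\M$. For every reduced $\lambda$,
\begin{equation}\label{identity}
\Psi(\lambda;\tau)=\int_1^\infty\mathcal R(\kappa\lambda;\tau)\,\frac{d\kappa}{\kappa^2}.
\end{equation}
Moreover, for all $\lambda\in\M$ and $0<t<1$,
\begin{equation}\label{sandwich}
\Psi(t\lambda;\tau)-t\Psi(\lambda;\tau)\le\mathcal R(\lambda;\tau)\le\Psi(\lambda;\tau).
\end{equation}
\end{theorem}

Since $\kappa^{-2}d\kappa$ is a probability measure on $[1,\infty)$, formula \eqref{identity} says that $\Psi$ is an average of true risks. In finite dimensions, the limit of $\mathcal R(\kappa\lambda;\tau)$ as $\kappa\to\infty$ was identified by Oymak and Hassibi \cite{OH}. Related integral formulas for the Gaussian width of a convex set appear in \cite{PZ}.

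We now recall the parameters in \eqref{KM}. Let $\partial\|\lambda\|_1$ be the set of Borel functions $w:\T\to[-1,1]$ with $\dotp w\lambda=\|\lambda\|_1$, and let $\T_w:=\{|w|\ge1/2\}$. Define
\begin{align*}
\fr a(w)&:=\sup\bigl\{\dotp wu:\ u\in\operatorname{span}\D,\ |u|(\T\setminus\T_w)\le16\dotp wu,\ \|u\|_X\le1\bigr\},\\
\rho_m(w)&:=\inf_{\dim L\le m}\ \sup_{t\in\T_w}\operatorname{dist}_{L_2(\PP)}(Z(t),L),\\
d(w,\lambda)&:=\min\Bigl\{m\ge0:\ \frac{m\sigma_Y^2}{n}\ge\sigma_Y\|\lambda\|_1\frac{\gamma_2(\rho_m(w))}{\sqrt n}\Bigr\},
\end{align*}
where $L$ runs over subspaces of the closed span of the variables $Z(t)$. These are the normalizations used in the proof of \eqref{KM} in \cite{KM}. The definitions displayed there omit the centering in $\fr a(w)$ and the factor $\sigma_Y$ on the right in $d(w,\lambda)$, which makes no difference when $\E X=0$ and $\sigma_Y=1$.

\begin{proposition}\label{pr:align}
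If $\eps\ge40\tau S$, then, for all $\lambda\in\D$, $w\in\partial\|\lambda\|_1$ and $m\ge0$,
\[
\sqrt{\Psi(\lambda;\tau)}\le\tfrac12\eps\fr a(w)+C\tau\sqrt{m+1}+C\sqrt{\tau\|\lambda\|_1\gamma_2(\rho_m(w))},
\]
where $C$ is a numerical constant.
\end{proposition}

\section{Basic oracle inequalities}

\begin{theorem}\label{th:main}
There exist absolute constants $A\ge2$, $\fr C$ and $\fr c>0$ with the following property. Let $\eps>0$, and call a pair $(\lambda,\sigma)\in\D\times(0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
\sigma_\xi^2+\A(\lambda)+\Psi\bigl(\lambda;A\sigma/\sqrt n\bigr)\le4\sigma^2 .
\end{equation}
Then, for $1\le s\le\fr cn$, with probability at least $1-e^{-s}$,
\begin{equation}\label{main}
\err^2\le\inf_{(\lambda,\sigma)\ \mathrm{admissible}}\biggl[\A(\lambda)+\Bigl(\sqrt{\Psi\bigl(\lambda;A\sigma/\sqrt n\bigr)}+\fr C\sigma\sqrt{s/n}\Bigr)^2\biggr].
\end{equation}
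\end{theorem}

Condition \eqref{adm} asks that $\sigma^2$ be at least of the order of the noise variance plus the error being claimed. For the values of $\eps$ considered in \cite{KM}, it can be dropped by taking $\sigma=\sigma_Y$.

\begin{corollary}\label{cor:KM}
There exist absolute constants $D,\fr C,\fr C',\fr c$ such that, if $0\in\D$, $\eps\ge D\sigma_YS/\sqrt n$ and $1\le s\le\fr cn$, then, with probability at least $1-e^{-s}$,
\begin{align}
\err^2&\le\inf_{\lambda\in\D}\biggl[\A(\lambda)+\Bigl(\sqrt{\Psi\bigl(\lambda;A\sigma_Y/\sqrt n\bigr)}+\fr C\sigma_Y\sqrt{s/n}\Bigr)^2\biggr]\label{corA}\\
&\le\inf_{\lambda\in\D,\ w\in\partial\|\lambda\|_1}\biggl[\A(\lambda)+\Bigl(\tfrac12\eps\fr a(w)+\fr C'\sigma_Y\sqrt{\frac{d(w,\lambda)+s}{n}}\Bigr)^2\biggr].\label{corB}
\end{align}
Each bound also holds with $\sigma_\xi$ in place of $\sigma_Y$ everywhere, including the condition on $\eps$ and the definition of $d(w,\lambda)$, provided that the resulting bound is less than $3\sigma_\xi^2$.
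\end{corollary}

Inequality \eqref{corB} implies \eqref{KM}. The factor $2$ in front of $\eps^2\fr a^2(w)$ can now be replaced by any number greater than $1/4$, and $1/4$ is the factor in the bound for the population problem \cite[Theorem 2.1]{KM}. The gain in rates comes from \eqref{corA}.

\begin{remark}\label{rem:transfer}
In the setting of \eqref{identity}, suppose that some argument gives $\mathcal R(\kappa\lambda;\tau)\le\kappa^\gamma\fr r$ for all $\kappa\ge1$, where $0\le\gamma<1$. Then
\[
\Psi(\lambda;\tau)\le\fr r/(1-\gamma).
\]
Bounds that depend only on the support and the signs of $\lambda$, such as those based on compatibility constants or interpolating vectors, have $\gamma=0$. Thus $\Psi$ is at most any such fixed design bound on the risk. Theorem \ref{th:main} turns that bound, taken at noise level $A\sigma/\sqrt n$, into a sharp oracle inequality for subgaussian random design.
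\end{remark}

The next result shows that the shift model also bounds the error from below when the design is Gaussian. It is a version of the expansion of Bellec and Kuchibhotla \cite{BK} in which their cone hypothesis is not needed.

\begin{theorem}\label{th:exact}
Let $\T$ be compact, $\D=\M$, $X$ Gaussian, $\xi$ independent of $X$ and $f_\ast=f_{\lambda,a}$. Let $(\lambda,\sigma)$ be admissible and $1\le s\le\fr cn$. Let $n\hat\tau^2$ be the empirical variance of the noise variables $\xi_1,\dots,\xi_n$, and put $\Delta:=\Psi(\lambda;A\sigma/\sqrt n)+\sigma^2s/n$. Then, for an absolute constant $\fr C$, with probability at least $1-\fr Ce^{-s}$,
\[
\Bigl|\err-\sqrt{\mathcal R(\lambda;\hat\tau)}\Bigr|\le\fr C\sqrt\Delta\,\Bigl(\frac{\Delta}{\sigma^2}\Bigr)^{1/4}+\fr C\sigma\sqrt{\frac sn}.
\]
\end{theorem}

\section{Stationary random fields}\label{sec:stat}

Let $\T$ be a Borel subset of $[-R,R]^d$, $R\ge2$. It may be a domain or a finite grid.

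\begin{assumption}\label{as:stat}
$X$ is the restriction to $\T$ of a centered weakly stationary field on $\R^d$. Its spectral density lies between $B^{-1}(1+|z|^2)^{-p}$ and $B(1+|z|^2)^{-p}$ for some $B\ge1$ and $p>d/2$.
\end{assumption}

In this section and in its proofs, constants may depend on $B,p,d$. Put $H:=p-d/2$. Let $\W^r$ be the Sobolev space with $\|F\|_{\W^r}^2=\int(1+|z|^2)^r|\hat F(z)|^2dz$, and let $\W:=\W^p$. By the spectral representation of the covariance and duality,
\begin{equation}\label{sob}
\|u\|_X\asymp\sup\{\dotp Fu:\|F\|_\W\le1\},\qquad\text{and hence}\qquad\|F\|_K\le C\|F\|_\W .
\end{equation}
A \emph{cube of level} $j\ge0$ is a set $Q=2^{-j}(k+[0,1)^d)$ with $k\in\mathbb Z^d$, and we write $j(Q)=j$. Define the \emph{multiscale dimension} and the \emph{capacity} of $\lambda$ by
\begin{align*}
\fr d(\lambda;\tau)&:=\sum_Q\min\Bigl(1,\frac{2^{-j(Q)H}|\lambda|(Q)}{\tau}\Bigr),\\
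\Capa(\lambda)&:=\inf\bigl\{\|w\|_\W^2:\ \|w\|_{L_\infty(\R^d)}\le1,\ \dotp w\lambda=\|\lambda\|_1\bigr\},
\end{align*}
where the sum is over the cubes of all levels. The capacity is the Sobolev bound on $\fr a^2(w)$ used in \cite{KM}. The multiscale dimension takes the place of $d(w,\lambda)$, and it does not involve $w$.

\begin{theorem}\label{th:stat}
Let Assumption \ref{as:stat} hold.

(i) There are constants $D,C$ such that, for $\eps\ge D\tau\sqrt{\log R}$ and all $\lambda\in\D$,
\[
\Psi(\lambda;\tau)\le C\eps^2\Capa(\lambda)+C\tau^2\bigl(\fr d(\lambda;\tau)+1\bigr).
\]

(ii) Let $\D=\M$, and let $\T$ contain the closed $\varrho$-neighborhood of $\supp\lambda$ for some $0<\varrho\le1/2$. Suppose that, for all $j\ge i$, each cube of level $i$ contains at most $N2^{\alpha(j-i)}$ cubes of level $j$ that meet $\supp\lambda$. If $H+\alpha/2<2$, then, for all $\eps,\tau>0$,
\[
\Psi(\lambda;\tau)\ge c\,\tau^2\fr d(\lambda;\tau),
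\]
where $c>0$ depends only on $B,p,d,\varrho,N,\alpha$.
\end{theorem}

The packing condition in (ii) always holds with $N=1$ and $\alpha=d$. So it is no restriction when $p<2$.

\begin{corollary}\label{cor:stat}
Let Assumption \ref{as:stat} hold and $0\in\D$. There are constants $D,\fr C,\fr c$ such that, for $\eps\ge D\sigma_Y\sqrt{(\log R)/n}$ and $1\le s\le\fr cn$, with probability at least $1-e^{-s}$,
\[
\err^2\le\inf_{\lambda\in\D}\Bigl[\A(\lambda)+\fr C\eps^2\Capa(\lambda)+\fr C\frac{\sigma_Y^2\,\fr d(\lambda;\sigma_Y/\sqrt n)}{n}\Bigr]+\fr C\frac{\sigma_Y^2s}{n}.
\]
\end{corollary}

Suppose that $\lambda=\sum_{i=1}^ka_i\delta_{t_i}$ and that atoms of \emph{opposite} signs are at distance at least $\delta\in(0,1]$. Take the function equal to $\pm1$ on the $\delta/4$-neighborhoods of the positive and negative atoms and to $0$ elsewhere. Convolve it with a smooth probability density supported in the ball of radius $\delta/8$. The result is a subgradient $w$ with $|\partial^\beta w|\le C_\beta\delta^{-|\beta|}$ and with support of volume at most $Ck\delta^d$. Hence $\|w\|_{\W^r}^2\le C_rk\delta^{d-2r}$ for integers $r\ge0$, and for $r=p$ by H\"older's inequality. Also, $\fr d(\lambda;\tau)\le\sum_i\sum_j\min(1,2^{-jH}|a_i|/\tau)$. By concavity of the logarithm, we obtain
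\begin{equation}\label{spikes}
\Capa(\lambda)\le Ck\delta^{-2H},\qquad\fr d(\lambda;\tau)\le Ck\log\Bigl(1+\frac{\|\lambda\|_1}{k\tau}\Bigr).
\end{equation}
For bounded $R$ and the smallest $\eps$ allowed, the remainder in Corollary \ref{cor:stat} is therefore at most
\[
\frac{C\sigma_Y^2}{n}\Bigl[k\delta^{d-2p}+k\log\Bigl(1+\frac{\sqrt n\|\lambda\|_1}{k\sigma_Y}\Bigr)+s\Bigr].
\]
In \cite[Theorem 6.3]{KM}, a term of order $n^{-(2p+d)/(2p+2d)}$, up to a logarithm, stands in place of the second summand, and $\delta$ measures the separation of all the atoms.

Next, suppose that $\supp\lambda$ meets at most $N2^{j\alpha}$ cubes of level $j$ for each $j$, where $\alpha>0$. Summing two geometric series gives
\begin{equation}\label{fractal}
\fr d(\lambda;\tau)\le\sum_{j\ge0}\min\bigl(N2^{j\alpha},2^{-jH}\|\lambda\|_1/\tau\bigr)\le C_\alpha N^{\frac H{H+\alpha}}\bigl(\|\lambda\|_1/\tau\bigr)^{\frac\alpha{H+\alpha}}.
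\end{equation}
The resulting rate is $n^{-(2H+\alpha)/(2H+2\alpha)}$. For $\alpha=d$, it is the rate $n^{-2p/(2p+d)}$ of \cite[Theorem 6.2]{KM} without the logarithmic factor. The last theorem addresses the sharpness of these rates.

\begin{theorem}\label{th:rates}
Let Assumption \ref{as:stat} hold with $\T$ compact and $X$ Gaussian. Let $\D=\M$, let $f_\ast=f_{\lambda,0}$, and let $\xi$ be normal and independent of $X$, with $\sigma_\xi>0$. Take $\eps=D\sigma_\xi\sqrt{(\log R)/n}$ with a fixed, sufficiently large $D$. In the statements below, $n\to\infty$ and the constants are independent of $n$.

(i) Let $\lambda\ne0$ consist of finitely many atoms in the interior of $\T$. If $H<2$, then, with probability tending to one,
\[
c\,\frac{\log n}{n}\le\err^2\le C\,\frac{\log n}{n}.
\]
If $H>2$, then $\err^2=O_\PP(1/n)$.

(ii) Let $E\subset\T$ be a compact set such that the number of cubes of level $j$ meeting $E$ is $\asymp2^{j\alpha}$, $0<\alpha\le d$. Let $\Lambda_E$ be the class of nonnegative measures on $E$ of mass at most $1$. Then
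\[
\sup_{\lambda\in\Lambda_E}\E\err^2\asymp\inf_{\tilde f}\sup_{\lambda\in\Lambda_E}\E\|\tilde f-f_\ast\|_{L_2(\Pi)}^2\asymp n^{-\frac{2H+\alpha}{2H+2\alpha}},
\]
where the infimum is over all estimators.
\end{theorem}

The estimator uses no knowledge of $E$ or $\alpha$. The lower bound in (i) concerns the LASSO and is not a minimax bound. For $H=2$, we obtain the upper bound $\log n/n$ but do not determine the exact order.

\section{Proofs of the main results}

\subsection{Preliminaries}
Constants $C,c$ may change from line to line. The facts (F1)--(F5) are stated in the Appendix. Bounded subsets of $\M$ are separable and metrizable in the weak$^\ast$ topology induced by $C_{bu}(\T)$. Every function of $u$ maximized below is continuous under joint convergence of $u$ (weak$^\ast$) and of $\|\lambda+u\|_1$. Hence all suprema can be taken over countable sets.

Fix $\lambda\in\D$ and put
\[
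J(u):=h(u)+\|u\|_X^2,\qquad\phi(u):=2\tau\dotp Gu-h(u).
\]
The function $\phi$ is concave and $\phi(0)=0$. The paths of $G$ lie a.s. in the closure $\mathbb B$ of $\mathbb H(K)$ in $C_{bu}(\T)$. For a path in $\mathbb B$, choose $v\in\mathbb H(K)$ with $\|2\tau G-v\|_\infty\le\eps/2$. Then
\begin{equation}\label{coercive}
\phi(u)-\kappa\|u\|_X^2\le\frac{\|v\|_K^2}{4\kappa}+2\eps\|\lambda\|_1-\frac\eps2\|u\|_1,\qquad\kappa>0 .
\end{equation}
In particular, $M=M(\lambda;\tau)$ is finite on $\mathbb B$.

If $\|q\|_\infty\le\eps$, then $\eps\|\lambda+u\|_1\ge\dotp q{\lambda+u}$. Therefore
\begin{equation}\label{dual}
M\le\tfrac14\|2\tau G-q\|_K^2+\eps\|\lambda\|_1-\dotp q\lambda .
\end{equation}
Here $q$ may depend on $G$. By the next lemma, it suffices to bound $M$ with probability $1/4$. This use of concentration follows an idea of \cite{BLT}.

\begin{lemma}\label{le:quant}
$\Psi(\lambda;\tau)$ is finite. If $\PP\{M\le x\}\ge1/4$, then $\sqrt{\Psi(\lambda;\tau)}\le\sqrt x+3\tau$.
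\end{lemma}

\begin{proof}
We claim that, for $b\ge0$ and $u\in\D-\lambda$,
\[
\phi(u)+2b\|u\|_X-\|u\|_X^2\le(\sqrt M+b)^2 .
\]
This is clear if $\|u\|_X\le\sqrt M$. Otherwise, concavity gives $t\phi(u)-t^2\|u\|_X^2\le M$ for $0<t\le1$. Letting $t\to\sqrt M/\|u\|_X$, we get $\phi(u)\le2\sqrt M\|u\|_X$, and the claim follows.

Thus a shift of $G$ by $v\in\mathbb H(K)$ changes $\sqrt M$ by at most $\tau\|v\|_K$. By (F1), $\Var\sqrt M\le\tau^2$. Chebyshev's inequality gives $\E\sqrt M\le\sqrt x+2\tau$, and $\sqrt{\E M}\le\E\sqrt M+\tau$.
\end{proof}

The following lemma compares a subgaussian process with $G$ in the presence of the offset $J$. For comparisons of this kind in expectation, see \cite{vH}, which builds on work of J. Liu. We derive the tail bound we need from Talagrand's theorem.

\begin{lemma}\label{le:compare}
There are numerical constants $A_0,C$ with the following property. Let $\Xi$ be a separable process on $\D-\lambda$ with $\Xi(0)=0$ and $\|\Xi(u)-\Xi(v)\|_{\psi_2}\le\beta\|u-v\|_X$. For $s\ge1$, with probability at least $1-e^{-s}$,
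\[
\sup_{u\in\D-\lambda}[\Xi(u)-J(u)]\le\bigl(\sqrt{\Psi(\lambda;A_0\beta)}+C\beta\sqrt s\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $C_0\ge1$ be the constant in (F2). Put $A_0:=4C_0$, $\tau:=A_0\beta$, $\Psi:=\Psi(\lambda;\tau)$ and $J_0:=\inf_{\D-\lambda}J$. By Jensen's inequality, $-\Psi\le J_0\le0$. Evaluating $J$ at the midpoint of $u$ and $v$ gives
\begin{equation}\label{diam}
\|u-v\|_X^2\le2\bigl(J(u)+J(v)-2J_0\bigr).
\end{equation}
The definition of $\Psi$ gives
\begin{equation}\label{width}
2\tau\,\E\sup_{J(u)\le x}\dotp Gu\le\Psi+x,\qquad x>J_0 .
\end{equation}

Set $r_0^2:=\Psi+J_0+(16C_0\beta)^2s$, $r_j^2:=2^jr_0^2$ and $B_j:=\{J\le J_0+r_j^2\}$. Then $\diam B_j\le2r_j$ and $\E\sup_{B_j}\dotp Gu\le r_j^2/\tau$. Apply (F2) to each $B_j$ with $x=2^{j+2}s$. Outside an event of probability at most $\sum_j2\exp(-2^{j+2}s)\le e^{-s}/2$, we have for all $j\ge0$
\[
\sup_{u,v\in B_j}|\Xi(u)-\Xi(v)|\le C_0\beta\bigl(r_j^2/\tau+4r_j2^{j/2}\sqrt s\bigr)\le r_j^2/2 .
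\]
Fix $u_0$ with $J(u_0)\le J_0+\beta^2$, so that $u_0\in B_0$. If $u\in B_j\setminus B_{j-1}$, then $\Xi(u)-\Xi(u_0)\le r_{j-1}^2<J(u)-J_0$. If $u\in B_0$, then $\Xi(u)-\Xi(u_0)\le r_0^2$. In both cases,
\[
\Xi(u)-J(u)\le\Xi(u_0)+r_0^2-J_0=\Xi(u_0)+\Psi+(16C_0\beta)^2s .
\]
By \eqref{diam} with $v=0$, we have $\|u_0\|_X^2\le2(\beta^2+\Psi)$. Hence $\Xi(u_0)\le C\beta\sqrt s(\beta+\sqrt\Psi)$ outside an event of probability at most $e^{-s}/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:identity}}
Fix a path $G\in\mathbb B$. For $\kappa>0$, let $m(\kappa):=\sup_u[\phi(u)-\kappa\|u\|_X^2]\ge0$. By \eqref{coercive}, weak$^\ast$ compactness and upper semicontinuity, the supremum is attained at some $u_\kappa$. By concavity of $\phi$, any two maximizers are at $\|\cdot\|_X$-distance zero. The substitution $u\mapsto\kappa u$ shows that $M(\kappa\lambda;\tau)=\kappa m(\kappa)$, and that $\kappa u_\kappa$ is the error of the LASSO in the shift model with slope $\kappa\lambda$. Thus
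\[
\mathcal R(\kappa\lambda;\tau)=\kappa^2\E\|u_\kappa\|_X^2 .
\]
The function $m$ is convex, and $-\|u_\kappa\|_X^2$ is a subgradient of it at $\kappa$. Hence
\[
m(1)-m(\infty)=\int_1^\infty\|u_\kappa\|_X^2\,d\kappa .
\]

We show that $m(\infty)=0$ when $\lambda$ is reduced. By \eqref{coercive}, $\|u_\kappa\|_1$ is bounded for $\kappa\ge1$. Since $\kappa\|u_\kappa\|_X^2\le\phi(u_\kappa)$, a weak$^\ast$ limit point $u$ of $u_\kappa$ as $\kappa\to\infty$ has $\|u\|_X=0$. Then $\dotp Gu=0$ because $G\in\mathbb B$, and $h(u)\ge0$ because $\lambda$ is reduced. So $0\le m(\infty)\le\phi(u)\le0$. Taking expectations proves \eqref{identity}.

The first order condition at $u_1$ is
\begin{equation}\label{foc}
\phi(u)-\phi(u_1)\le2(u_1,u-u_1)_X,\qquad u\in\M .
\end{equation}
Equivalently, $\phi(u)\le m(1)-\|u_1\|_X^2+2(u_1,u)_X$. Taking $u=0$ gives $\|u_1\|_X^2\le m(1)$. Subtracting $t\|u\|_X^2$ and maximizing over $u$ gives $t\,m(t)\le t\,m(1)+(1-t)\|u_1\|_X^2$. The expectations of these two inequalities yield \eqref{sandwich}.\qed

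\subsection{Proof of Proposition \ref{pr:align}}
Let $\rho>\rho_m(w)$. The closed spans of $Z$ and $G$ are isometric. So the span of $G$ has a subspace of dimension at most $m$ within distance $\rho$ of every $G(t)$, $t\in\T_w$. If $\T_w\ne\emptyset$, adjoin $G(t_0)$ for some $t_0\in\T_w$. Let $(g_i)$ be an orthonormal basis of the resulting space, and write
\[
G(t)=\sum_ig_i\,\E[g_iG(t)]+U(t).
\]
The process $U$ is independent of $(g_i)$, so $\E\|U\|_\infty\le S$. On $\T_w$, its canonical distance is at most $d_X\wedge2\rho$, and $U(t_0)=0$. By the generic chaining bound \cite{Tal},
\[
\omega:=\E\sup_{\T_w}|U|\le S\wedge C\gamma_2(\rho).
\]
By Markov's inequality, with probability at least $1/4$,
\[
\sum_ig_i^2\le4(m+1),\qquad\|U\|_\infty\le4S,\qquad\sup_{\T_w}|U|\le4\omega .
\]

Assume that this event occurs. For $\nu\in\D$, put $u:=\nu-\lambda$, $b:=\|\nu\|_1-\dotp w\nu$ and $x:=-\dotp wu$. Since $\lambda$ is carried by $\T_w$,
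\[
h(u)=\eps(b-x),\qquad|u|(\T\setminus\T_w)\le2b,\qquad\|u\|_1\le2\|\lambda\|_1+b-x .
\]
Let $\eps':=\eps-8\tau\omega$, so that $32\tau S\le\eps'\le\eps$. Then
\begin{align*}
\phi(u)&\le4\tau\sqrt{m+1}\,\|u\|_X+8\tau\omega\|u\|_1+16\tau Sb-\eps(b-x)\\
&\le4\tau\sqrt{m+1}\,\|u\|_X+16\tau\omega\|\lambda\|_1+\eps'(x-b/2).
\end{align*}
If $x>b/2$, then $|u|(\T\setminus\T_w)\le4\dotp w{-u}$, and hence $x\le\fr a(w)\|u\|_X$. So the last term is always at most $\eps\fr a(w)\|u\|_X$. It follows that
\[
M\le\bigl(\tfrac12\eps\fr a(w)+2\tau\sqrt{m+1}\bigr)^2+16\tau\omega\|\lambda\|_1 .
\]
Apply Lemma \ref{le:quant} and let $\rho\downarrow\rho_m(w)$. The function $\gamma_2$ is continuous, because $\gamma_2(\kappa\delta)\le\kappa\gamma_2(\delta)$ for $\kappa\ge1$ and $\gamma_2(0+)=0$.\qed

\subsection{Proof of Theorem \ref{th:main}}
The right side of \eqref{main} is not random, so it suffices to treat one admissible pair $(\lambda,\sigma)$. A bar denotes a sample mean. The symbols $\|\cdot\|_n$, $\Var_n$ and $\Cov_n$ denote the empirical $L_2$-norm, variance and covariance, all normalized by $1/n$.

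\medskip
\emph{Step 1. Reduction to one stochastic process.}
Let $\eta:=Y-\E Y-Z_\lambda$ and $\hat u:=\hat\lambda-\lambda$. Since $\E(\xi|X)=0$,
\begin{equation}\label{pop}
\E\eta^2=\sigma_\xi^2+\A(\lambda)\le4\sigma^2,\qquad\A(\lambda+u)=\A(\lambda)+\|u\|_X^2-2\E\eta Z_u .
\end{equation}
We have $\hat a=\bar Y-\dotp{\bar X}{\hat\lambda}$. Therefore
\[
\err^2=\mathcal E(\hat u),\qquad\text{where}\quad\mathcal E(u):=\A(\lambda+u)+(\bar\eta-\bar Z_u)^2 .
\]
Moreover, $\hat u$ minimizes $\Var_n(\eta-Z_u)+h(u)$ over $\D-\lambda$. Compare $\hat u$ with $t\hat u$, use $h(t\hat u)\le th(\hat u)$, divide by $1-t$ and let $t\uparrow1$. This is the usual route to leading constant one \cite{KLT}, and it gives
\begin{equation}\label{basic}
2\Var_n(Z_v)-2\Cov_n(\eta,Z_v)+h(v)\le0
\end{equation}
for $v=\hat u$. The left side is convex in $v$ and vanishes at $0$. So \eqref{basic} holds on the whole segment $[0,\hat u]$. Together with \eqref{pop}, it shows that on this segment
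\begin{equation}\label{basic2}
\A(\lambda+v)\le\A(\lambda)+2\bigl[\Cov_n(\eta,Z_v)-\E\eta Z_v\bigr]+2\bigl[\|v\|_X^2-\Var_n(Z_v)\bigr]-J(v).
\end{equation}

Let $\Omega:=\{\|\eta\|_n\le3\sigma\}$, and define
\begin{align*}
\Xi_1(u)&:=2I_\Omega\bigl[\Cov_n(\eta,Z_u)-\E\eta Z_u\bigr],\\
W(u)&:=\|u\|_X-\|Z_u\|_n+|\bar Z_u|,\\
\Xi(u)&:=\Xi_1(u)+4(\|u\|_X\wedge5\sigma)W(u)+12\sigma|\bar Z_u| .
\end{align*}
The inequalities $x^2-y^2\le2x(x-y)$ and $\Var_n^{1/2}(Z_v)\ge\|Z_v\|_n-|\bar Z_v|$ give
\[
\|v\|_X^2-\Var_n(Z_v)\le2\|v\|_XW(v).
\]
Only this one-sided bound on the quadratic process is needed. This is why no term with $\|\lambda\|_1^2$ appears.

Suppose that $\Omega$ occurs and $\mathcal E(v)\le9\sigma^2$. Then $\|v\|_X\le\sqrt{\A(\lambda+v)}+\sqrt{\A(\lambda)}\le5\sigma$ and $|\bar Z_v|\le6\sigma$. In particular, $(\bar\eta-\bar Z_v)^2\le2\bar\eta^2+12\sigma|\bar Z_v|$. By \eqref{basic2}, on $\Omega$,
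\begin{equation}\label{key}
v\in[0,\hat u],\quad\mathcal E(v)\le9\sigma^2\quad\Longrightarrow\quad\mathcal E(v)\le\A(\lambda)+2\bar\eta^2+\Xi(v)-J(v).
\end{equation}

\medskip
\emph{Step 2. Increments of $\Xi$.}
Let $\|u\|_X=1$ and $\zeta:=I_\Omega\bigl(\overline{\eta Z_u}-\E\eta Z_u\bigr)$. By Assumption \ref{as:subg}, $\|\eta Z_u\|_{\psi_1}\le C\sigma$. Bernstein's inequality gives $\PP\{|\zeta|>\sigma x\}\le2e^{-cnx^2}$ for $x\le14$. For $x>14$, note that $|\zeta|\le3\sigma\|Z_u\|_n+2\sigma$. Bernstein's inequality for $Z_u^2$ then gives
\[
\PP\{|\zeta|>\sigma x\}\le\PP\{\|Z_u\|_n^2-1>x^2/32\}\le2e^{-cnx^2}.
\]
Thus $\|\zeta\|_{\psi_2}\le C\sigma/\sqrt n$. Also, $I_\Omega|\bar\eta|\le3\sigma$ and $\|\bar Z_u\|_{\psi_2}\le C/\sqrt n$. Since $\Xi_1$ is linear, for all $u,v$,
\[
\|\Xi_1(u)-\Xi_1(v)\|_{\psi_2}\le C\sigma\|u-v\|_X/\sqrt n .
\]

Apply (F3) to the random vector formed by an orthonormal basis of the span of $Z_u$ and $Z_v$. This gives
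\begin{equation}\label{incr}
\bigl\|(\|Z_u\|_n-\|u\|_X)-(\|Z_v\|_n-\|v\|_X)\bigr\|_{\psi_2}\le C\|u-v\|_X/\sqrt n .
\end{equation}
Hence $W$ obeys the same bound on its increments. Write $r(u):=\|u\|_X\wedge5\sigma$ and suppose that $\|v\|_X\le\|u\|_X$. Then
\[
r(u)W(u)-r(v)W(v)=r(u)\bigl(W(u)-W(v)\bigr)+\bigl(r(u)-r(v)\bigr)W(v).
\]
The last term vanishes unless $\|v\|_X<5\sigma$. In that case, $\|W(v)\|_{\psi_2}\le C\sigma/\sqrt n$, while $|r(u)-r(v)|\le\|u-v\|_X$.

We conclude that $\Xi$, $2\Xi$ and $2\Xi_1$ all satisfy the hypothesis of Lemma \ref{le:compare} with $\beta=C_1\sigma/\sqrt n$, where $C_1\ge1$ is absolute. We set $A:=A_0C_1$.

\medskip
\emph{Step 3. Removing the localization.}
By Bernstein's inequality, $\PP(\Omega^c)\le2e^{-cn}$. This is at most $e^{-s}/3$ if $\fr c$ is small. Next, $\bar\eta^2\le C\sigma^2s/n$ outside an event of probability $e^{-s}/3$. Finally, apply Lemma \ref{le:compare} to $\Xi$ with $s+2$ in place of $s$. Put
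\[
b:=\A(\lambda)+\Bigl(\sqrt{\Psi(\lambda;A\sigma/\sqrt n)}+\fr C\sigma\sqrt{s/n}\Bigr)^2 .
\]
For $\fr C$ large enough, \eqref{key} shows that, with probability at least $1-e^{-s}$, we have $\mathcal E(0)\le b$ and the function $t\mapsto\mathcal E(t\hat u)$ takes no value in $(b,9\sigma^2]$ on $[0,1]$.

By \eqref{adm}, $b\le(2+\fr C\sqrt{\fr c})^2\sigma^2<9\sigma^2$ if $\fr c$ is small. The function $t\mapsto\mathcal E(t\hat u)$ is continuous, so $\mathcal E(\hat u)\le b$.\qed

\subsection{Proof of Corollary \ref{cor:KM}}
Take $D:=40A$ and $\tau:=A\sigma_Y/\sqrt n$. Proposition \ref{pr:align} with $\lambda=0$, $w=0$, $m=0$ gives $\Psi(0;\tau)\le C\sigma_Y^2/n$. Note that $\sigma_\xi^2+\A(0)=\sigma_Y^2$. So, if $\fr c$ is small, the bracket in \eqref{corA} at $\lambda=0$ is at most $2\sigma_Y^2-\sigma_\xi^2$. If $(\lambda,\sigma_Y)$ is not admissible, the bracket exceeds $4\sigma_Y^2-\sigma_\xi^2$. Such $\lambda$ do not affect the infimum, and \eqref{corA} follows from Theorem \ref{th:main}.

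Proposition \ref{pr:align} with $m=d(w,\lambda)$ gives \eqref{corB}. For the last statement, observe that $(\lambda,\sigma_\xi)$ is admissible whenever the corresponding bracket is less than $3\sigma_\xi^2$.\qed

\subsection{Proof of Theorem \ref{th:exact}}
We keep the notation of the proof of Theorem \ref{th:main}. Now $\eta=\xi$, $\A(\lambda)=0$ and $\E\eta Z_u=0$. Given $\xi_1,\dots,\xi_n$, the process $\Cov_n(\xi,Z(\cdot))$ has the law of $\hat\tau G$. Put $\phi(u):=2\Cov_n(\xi,Z_u)-h(u)$, and let $\tilde u$ maximize $\phi(u)-\|u\|_X^2$. The conditional mean of $\|\tilde u\|_X^2$ is then $\mathcal R(\lambda;\hat\tau)$.

Adding the conditions \eqref{foc} for two paths $G$ and $G+v$ shows that the maximizers are at distance at most $\hat\tau\|v\|_K$. On $\Omega$, we have $\hat\tau\le3\sigma/\sqrt n$. So (F1) gives
\begin{equation}\label{conc}
\bigl|\|\tilde u\|_X-\sqrt{\mathcal R(\lambda;\hat\tau)}\bigr|\le C\sigma\sqrt{s/n}.
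\end{equation}
This bound and those below hold outside an event of probability $Ce^{-s}$.

Comparing $\tilde u$ with $0$ gives $J(\tilde u)\le\Xi_1(\tilde u)$. By \eqref{key} and Step 3, $J(\hat u)\le\Xi(\hat u)+2\bar\xi^2$. Hence
\[
J(\tilde u)\le2\Xi_1(\tilde u)-J(\tilde u),\qquad J(\hat u)\le2\Xi(\hat u)-J(\hat u)+4\bar\xi^2 .
\]
By Lemma \ref{le:compare}, both $\tilde u$ and $\hat u$ belong to the nonrandom set $\mathcal B:=\{J\le C\Delta\}$, which contains $0$. By \eqref{diam} and \eqref{width},
\[
\diam\mathcal B\le C\sqrt\Delta,\qquad\E\sup_{u\in\mathcal B}\dotp Gu\le C\Delta\sqrt n/\sigma .
\]
Apply (F2) to the process in \eqref{incr} and to $\bar Z_u$, on the sets $\mathcal B+\mathcal B$ and $\mathcal B-\mathcal B$. Since $\sqrt{s/n}\le\sqrt\Delta/\sigma$, we get on these sets
\[
\bigl|\|Z_u\|_n-\|u\|_X\bigr|+|\bar Z_u|\le C\Delta/\sigma .
\]
As $\Delta\le5\sigma^2$, it follows that $|\Var_n(Z_u)-\|u\|_X^2|\le C\Delta^{3/2}/\sigma$ there. By polarization,
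\[
|\Cov_n(Z_u,Z_v)-(u,v)_X|\le C\Delta^{3/2}/\sigma,\qquad u,v\in\mathcal B .
\]

Put $e:=\hat u-\tilde u$. The first order conditions for $\tilde u$ and $\hat u$ give
\[
2\Cov_n(Z_{\hat u},Z_e)\le\phi(\hat u)-\phi(\tilde u)\le2(\tilde u,e)_X .
\]
Therefore
\[
\|e\|_X^2\le(\hat u,e)_X-\Cov_n(Z_{\hat u},Z_e)\le C\Delta^{3/2}/\sigma .
\]
Finally, $\err$ differs from $\|\hat u\|_X$ by at most $|\bar\xi|+|\bar Z_{\hat u}|\le C\sigma\sqrt{s/n}+C\Delta/\sigma$. Combining these bounds with \eqref{conc} proves the theorem.\qed

\subsection{Proof of Theorem \ref{th:stat}(i) and Corollary \ref{cor:stat}}
We construct a random function $q$ for \eqref{dual}. As with the interpolating vectors of \cite{OvdG}, the subgradient is moved away from $\pm1$ to leave room for the residual noise. Here the amount by which it is moved is random and is chosen separately on each cube of a partition adapted to $\lambda$.

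Let $2Q$ and $3Q$ be the closed concentric dilates of a cube $Q$. By translating and rescaling two fixed functions, choose smooth $\varphi_Q,\chi_Q$ with values in $[0,1]$ such that
\[
\supp\varphi_Q\subset2Q,\qquad\sum_{j(Q)=j}\varphi_Q=1,\qquad\chi_Q=1\text{ on }2Q,\qquad\supp\chi_Q\subset3Q .
\]
Let $l:=\lfloor p\rfloor+1$. We use the following standard estimate for smooth atoms (cf. \cite{FJ}).

\begin{lemma}\label{le:atoms}
For finitely many cubes $Q$, let $F_Q$ be smooth functions supported in $3Q$ such that $|\partial^\beta F_Q|\le c_Q2^{j(Q)(|\beta|-H)}$ for $|\beta|\le l$. Then $\|\sum_QF_Q\|_\W^2\le C\sum_Qc_Q^2$.
\end{lemma}

\begin{proof}
Let $F^{(j)}$ and $c_j^2$ be the sums of $F_Q$ and of $c_Q^2$ over the cubes of level $j$. The sets $3Q$ of one level have bounded overlap. Hence $\|F^{(j)}\|_{\W^r}\le C2^{j(r-p)}c_j$ for $r=0$ and $r=l$, and for $0\le r\le l$ by H\"older's inequality. Let $\theta:=\min(p,l-p)$. For $i\le j$,
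\[
|(F^{(i)},F^{(j)})_\W|\le\|F^{(i)}\|_{\W^{p+\theta}}\|F^{(j)}\|_{\W^{p-\theta}}\le C2^{-\theta(j-i)}c_ic_j .
\]
Summing over $i$ and $j$ proves the lemma.
\end{proof}

\emph{Step 1. Decomposition of $G$.}
Let $O_0:=\{|z|\le1\}$ and $O_j:=\{2^{j-1}<|z|\le2^j\}$. Realize $G$ as $\sum_{j\ge0}G_j$, where the $G_j$ are independent stationary Gaussian fields, and the spectral density of $G_j$ is that of $X$ restricted to $O_j$. These fields are smooth. For a cube $Q$ of level $j$, put
\[
\zeta_Q:=\max_{|\beta|\le l}\ 2^{j(H-|\beta|)}\sup_{3Q}|\partial^\beta G_j| .
\]
Each derivative of the field $2^{jH}G_j(2^{-j}\cdot)$ has variance bounded uniformly in $j$. The Sobolev embedding on a cube of side $3$ gives $\E\zeta_Q^2\le C$. Since $\zeta_Q$ is a seminorm of a Gaussian vector, $\|\zeta_Q\|_{\psi_2}\le C$. Thus, for any finite family $\mathcal F$ of cubes,
\begin{equation}\label{max}
\E\max_{Q\in\mathcal F}\zeta_Q^2\le C\log(1+\card\mathcal F).
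\end{equation}
Let $\mathcal Q$ consist of the cubes $Q$ of level $0$ for which $3Q$ meets $[-R,R]^d$, together with all their subcubes. It has at most $(2R+4)^d2^{jd}$ cubes of level $j$. By \eqref{max}, the series $\sum_jG_j$ converges uniformly on $\T$ a.s., and $S\le C\sqrt{\log R}$. On $\T$,
\[
G=\sum_{Q\in\mathcal Q}\varphi_QG_{j(Q)} .
\]

\emph{Step 2. Heavy and light cubes.}
Put $z_Q:=2^{-j(Q)H}|\lambda|(3Q)$ and $\fr d:=\fr d(\lambda;\tau)$. The set $3Q$ is covered by $4^d$ neighboring cubes of the same level, so
\[
\sum_Q\min(1,z_Q/\tau)\le4^d\fr d .
\]
Call $Q\in\mathcal Q$ \emph{heavy} if $z_Q>\tau$, and \emph{light} otherwise. There are at most $4^d\fr d$ heavy cubes, and every subcube of a light cube is light. Let $\mathcal S$ be the finite family of maximal light cubes. Let $\mathcal S_0$ consist of its members of level $0$, and put $\mathcal S_1:=\mathcal S\setminus\mathcal S_0$. Each cube in $\mathcal S_1$ has a heavy parent. Therefore
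\begin{equation}\label{count}
\card\mathcal S_1\le C\fr d,\qquad\sum_{Q\in\mathcal S}z_Q\le C\tau\fr d .
\end{equation}
Define
\begin{gather*}
V:=\sum_{Q\text{ heavy}}\varphi_QG_{j(Q)},\qquad b_Q:=\sum_{i\ge j(Q)}2^{-iH}\max_{P\subset Q,\ j(P)=i}\zeta_P,\\
\Phi_0:=\sum_{Q\in\mathcal S_0}b_Q\chi_Q,\qquad\Phi_1:=\sum_{Q\in\mathcal S_1}b_Q\chi_Q,\qquad\Phi:=\Phi_0+\Phi_1 .
\end{gather*}
The function $\sum_{P\subset Q}\varphi_PG_{j(P)}$ is supported in $2Q$ and bounded by $b_Q$. Each light cube lies in exactly one member of $\mathcal S$. Hence
\begin{equation}\label{major}
|G-V|\le\Phi\quad\text{on }\T .
\end{equation}

\emph{Step 3. Moment bounds.}
By \eqref{max},
\[
\E^{1/2}b_Q^2\le C\sum_{i\ge j(Q)}2^{-iH}\sqrt{1+i-j(Q)}\le C2^{-j(Q)H}.
\]
Lemma \ref{le:atoms} and \eqref{count} now give
\begin{equation}\label{mom}
\E\bigl(\|V\|_\W^2+\|\Phi_1\|_\W^2\bigr)\le C\fr d,\qquad\E\int\Phi\,d|\lambda|\le C\sum_{Q\in\mathcal S}z_Q\le C\tau\fr d .
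\end{equation}
By the bounded overlap at each level, $\|\Phi\|_{L_\infty(\R^d)}+\|\Phi_0\|_{C^l}\le Cb^\ast$, where
\begin{equation}\label{bstar}
b^\ast:=\sum_{i\ge0}(i+1)2^{-iH}\max_{P\in\mathcal Q,\ j(P)=i}\zeta_P,\qquad\E b^\ast\le C\sqrt{\log R}.
\end{equation}
With probability at least $1/4$, none of the three random variables in \eqref{mom} and \eqref{bstar} exceeds four times its mean. We work on this event. If $D$ is large, then
\[
2\tau\|\Phi\|_{L_\infty(\R^d)}\le\eps,\qquad\tau\|\Phi_0\|_{C^l}\le\eps .
\]

\emph{Step 4. Choice of $q$.}
Take $w$ as in the definition of $\Capa(\lambda)$, and set
\[
q:=2\tau(G-V)+(\eps-2\tau\Phi)w .
\]
By \eqref{major}, $|q|\le\eps$ on $\T$. Since $w\,d\lambda=d|\lambda|$,
\[
\eps\|\lambda\|_1-\dotp q\lambda\le4\tau\int\Phi\,d|\lambda|\le C\tau^2\fr d .
\]
Further, $2\tau G-q=2\tau V-\eps w+2\tau\Phi_0w+2\tau\Phi_1w$. By (F4),
\[
\tau\|\Phi_0w\|_\W\le C\eps\|w\|_\W,\qquad\tau\|\Phi_1w\|_\W\le C\tau\|\Phi_1\|_\W+C\eps\|w\|_\W .
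\]
So \eqref{sob} gives $\|2\tau G-q\|_K^2\le C\eps^2\|w\|_\W^2+C\tau^2\fr d$. Part (i) follows from \eqref{dual} and Lemma \ref{le:quant}.

Corollary \ref{cor:stat} follows by inserting (i) into \eqref{corA}, since $S\le C\sqrt{\log R}$ and $\fr d(\lambda;\tau)$ is nonincreasing in $\tau$.\qed

\subsection{Proof of Theorem \ref{th:stat}(ii)}
We have $\fr d(\lambda;\tau)\le\fr d(\lambda_+;\tau)+\fr d(\lambda_-;\tau)$. By symmetry, it suffices to bound $\Psi(\lambda;\tau)$ below by $c\tau^2\fr d(\lambda_+;\tau)$. We do this by moving parts of $\lambda_+$ without changing its mass.

\medskip
\emph{Step 1. The perturbations.}
In this proof, let $z_Q:=2^{-j(Q)H}\lambda_+(Q)$ and $x_Q:=\tau\wedge z_Q$. Let $\mathcal F$ consist of the cubes with $z_Q>\tau$ and of the maximal cubes among those with $0<z_Q\le\tau$. This family is finite. Since $\sum_{P\subset Q}z_P=z_Q/(1-2^{-H})$,
\begin{equation}\label{xsum}
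\sum_{Q\in\mathcal F}x_Q\ge(1-2^{-H})\,\tau\,\fr d(\lambda_+;\tau).
\end{equation}
Passing to the parent multiplies $z_Q$ by at least $2^H$. Hence, for every point $t$,
\begin{equation}\label{budget}
\sum_{Q\in\mathcal F,\ Q\ni t}x_Q/z_Q\le1+(1-2^{-H})^{-1}.
\end{equation}
For $Q\in\mathcal F$ of level $j$, let $y:=(\varrho2^{-j},0,\dots,0)$ and
\[
e_Q:=z_Q^{-1}\,(\lambda_+|_Q)\ast\bigl(\tfrac12\delta_y+\tfrac12\delta_{-y}-\delta_0\bigr).
\]
This measure has total mass zero and is carried by $2Q\cap\T$. Let $\pi_Q(t)$ be the first coordinate of $t$ relative to the center of $Q$, and let $F:=2^{j(2-H)}\pi_Q^2\chi_Q$. Then $\dotp F{e_Q}=\varrho^2$, and $\|F\|_\W\le C$ by Lemma \ref{le:atoms}. By \eqref{sob}, $\|e_Q\|_X\ge c$.

\medskip
\emph{Step 2. A Bessel inequality.}
We claim that
\begin{equation}\label{bessel}
\Bigl\|\sum_{Q\in\mathcal F}c_Qe_Q\Bigr\|_X^2\le C\sum_{Q\in\mathcal F}c_Q^2 .
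\end{equation}
By \eqref{sob}, it is enough to show that $\sum_{\mathcal F}\dotp F{e_Q}^2\le C\|F\|_\W^2$. Write $F=\sum_iF_i$ with $\hat F_i=\hat FI_{O_i}$. For a cube $P$ of level $i$, let
\[
y_P:=\sup_{3P}\bigl(|F_i|+4^{-i}|\partial_1^2F_i|\bigr).
\]
The rescaled Sobolev embedding and Plancherel's theorem give
\[
\sum_{j(P)=i}y_P^2\le C2^{id}\|F_i\|_{L_2}^2\le C2^{-2iH}\|F_i\|_\W^2 .
\]
Let $Q\in\mathcal F$ have level $j$. If $j\le i$, then $|\dotp{F_i}{e_Q}|\le2^{jH+1}\max_Py_P$, where the maximum is over the cubes $P\subset3Q$ of level $i$. If $j>i$, Taylor's formula gives $|\dotp{F_i}{e_Q}|\le2^{jH}4^{i-j}y_P$, where $P\supset Q$ has level $i$. In this case, each $P$ is used at most $N2^{\alpha(j-i)}$ times. Put $\theta:=\min(H,2-H-\alpha/2)>0$. In both cases,
\[
\Bigl(\sum_{Q\in\mathcal F,\ j(Q)=j}\dotp{F_i}{e_Q}^2\Bigr)^{1/2}\le C2^{-\theta|i-j|}\|F_i\|_\W .
\]
Since $\sum_i\|F_i\|_\W^2=\|F\|_\W^2$, the triangle inequality in $i$ and Young's convolution inequality prove the claim.

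\medskip
\emph{Step 3. Conclusion.}
Set
\[
u:=\gamma\sum_{Q\in\mathcal F}x_Q\,I\{\dotp G{e_Q}>0\}\,e_Q .
\]
If $\gamma>0$ is small, then $\lambda_++u\ge0$ by \eqref{budget}. This measure has the same mass as $\lambda_+$, so $h(u)\le0$. By Step 1, $\E\dotp Gu\ge c\gamma\sum x_Q$. By \eqref{bessel}, $\|u\|_X^2\le C\gamma^2\tau\sum x_Q$. Hence
\[
\Psi(\lambda;\tau)\ge(2c\gamma-C\gamma^2)\,\tau\sum_{Q\in\mathcal F}x_Q .
\]
Choose $\gamma$ small and apply \eqref{xsum}.\qed

\subsection{Proof of Theorem \ref{th:rates}}
Put $\tau:=A\sigma_\xi/\sqrt n$. In each case below, $\Psi(\lambda;\tau)\to0$, so $(\lambda,\sigma_\xi)$ is admissible for large $n$.

\medskip
\emph{Part (i), $H<2$.}
By Theorem \ref{th:stat}(i) and \eqref{spikes}, $\Psi(\lambda;\tau')\le C_1\log n/n$ for $\sigma_\xi/(2\sqrt n)\le\tau'\le\tau$. Theorem \ref{th:main} with $s=\sqrt{\log n}$ gives the upper bound.

With probability tending to one, $\hat\tau$ lies in this range of $\tau'$. Theorem \ref{th:stat}(ii) applies to $t\lambda$ with $\alpha=0$, and its constant does not depend on $t\in(0,1)$. Counting the cubes that contain one atom, of weight $a_1$, gives $\fr d(t\lambda;\tau')\ge H^{-1}\log_2(t|a_1|/\tau')$. Thus $\Psi(t\lambda;\tau')\ge c_1\log n/n$ for $n\ge n(t)$, with $c_1$ independent of $t$. Fix $t<c_1/(2C_1)$. Then \eqref{sandwich} gives
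\[
\mathcal R(\lambda;\hat\tau)\ge\frac{c_1\log n}{2n}.
\]
For $s=\sqrt{\log n}$, the error terms in Theorem \ref{th:exact} are $o(\sqrt{\log n/n})$. This proves the lower bound.

\medskip
\emph{Part (i), $H>2$.}
Write $\lambda=\sum_ia_i\delta_{t_i}$. Take smooth functions $\chi_i$ with values in $[0,1]$ and disjoint supports, such that $\chi_i=1$ near $t_i$ and $\chi_i(t)=0$ for $|t-t_i|\ge1$. Define
\begin{align*}
w(t)&:=\sum_i\operatorname{sign}(a_i)\chi_i(t)\bigl(1-|t-t_i|^2\bigr),\\
\mathcal IF(t)&:=\sum_i\chi_i(t)\bigl[F(t_i)+\nabla F(t_i)\cdot(t-t_i)\bigr].
\end{align*}
The function $1-|w|$ equals $|t-t_i|^2$ near $t_i$ and is bounded below elsewhere. By Taylor's formula,
\[
|F-\mathcal IF|\le C_2\|F\|_{C^2([-R,R]^d)}(1-|w|)\quad\text{on }\T .
\]
Let $F:=\sum_{j>j_0}G_j$. By \eqref{max}, $\E\|F\|_{C^2}\le C\sum_{j>j_0}2^{j(2-H)}\sqrt{j+\log R}$. So we can fix $j_0$, independent of $n$, such that $C_2\|F\|_{C^2}\le1/2$ with probability at least $3/4$.

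Since $\eps\ge\tau$ for large $D$, on this event the function $q:=\eps w+2\tau(F-\mathcal IF)$ satisfies $|q|\le\eps$ and $\dotp q\lambda=\eps\|\lambda\|_1$. Also,
\[
2\tau G-q=2\tau\Bigl(\sum_{j\le j_0}G_j+\mathcal IF\Bigr)-\eps w .
\]
The function in parentheses and $w$ are smooth on $\R^d$ and do not depend on $n$. By \eqref{sob}, their restrictions to $\T$ have finite norm $\|\cdot\|_K$. So \eqref{dual} and Lemma \ref{le:quant} give $\Psi(\lambda;\tau)=O(1/n)$. It remains to apply Theorem \ref{th:main}.

\medskip
\emph{Part (ii), upper bound.}
A smooth cutoff equal to $1$ on $\T$ shows that $\Capa(\lambda)$ is bounded on $\Lambda_E$. By Theorem \ref{th:stat}(i) and \eqref{fractal},
\[
\Psi(\lambda;\tau)\le Cn^{-(2H+\alpha)/(2H+2\alpha)},\qquad\lambda\in\Lambda_E .
\]
Integrate \eqref{main} over $s\le\fr cn$. It remains to treat an event of probability at most $e^{-\fr cn}$. We have $\eps\|\hat\lambda\|_1\le\|Y\|_n^2$ and $|\hat a|\le|\bar Y|+\|\hat\lambda\|_1\|\bar X\|_\infty$. So $\E\err^4$ grows at most polynomially in $n$, uniformly on $\Lambda_E$. By the Cauchy--Schwarz inequality, the contribution of that event is negligible.

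\medskip
\emph{Part (ii), lower bound.}
Choose $j$ with $2^{j(2H+2\alpha)}\asymp n$. Pick $m\asymp2^{j\alpha}$ points $t_i\in E$ in cubes $Q_i$ of level $j$ such that the sets $3Q_i$ are disjoint. Let $\Sigma$ be the covariance matrix of $(X(t_i))_{i\le m}$.

For $\theta\in\R^m$, let $\lambda_\theta:=\sum_i\theta_i\delta_{t_i}$ and $F:=\sum_i\theta_i\chi_{Q_i}$. By \eqref{sob} and Lemma \ref{le:atoms},
\[
|\theta|^2=\dotp F{\lambda_\theta}\le C2^{jH}|\theta|\,\|\lambda_\theta\|_X .
\]
So all eigenvalues of $\Sigma$ are at least $c2^{-2jH}$.

Let the $\theta_i$ be independent with density $2m\sin^2(\pi mx)$ on $[0,1/m]$. Then $\lambda_\theta\in\Lambda_E$, and the information matrix of this prior is $4\pi^2m^2I$. The information matrix of the sample is $n\Sigma/\sigma_\xi^2$. Projecting an estimator in $L_2(\Pi)$ onto the span of the $X(t_i)$ does not increase its error. By (F5), the Bayes risk is therefore at least
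\[
\operatorname{tr}\Bigl[\Sigma\bigl(n\Sigma/\sigma_\xi^2+4\pi^2m^2I\bigr)^{-1}\Bigr]\ge\frac{m}{n/\sigma_\xi^2+Cm^22^{2jH}}\asymp\frac mn\asymp n^{-\frac{2H+\alpha}{2H+2\alpha}} .
\]
This completes the proof.\qed

\appendix
\section{Technical background}

The symbols $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$ denote the subexponential and subgaussian Orlicz norms. For their elementary properties and for Bernstein's inequality, see \cite[Chapter 2]{Ver}.

\medskip
\noindent\textbf{(F1) Gaussian concentration} \cite[Chapters 4 and 5]{Bog}. Let $F$ be a real Borel function on $\mathbb B$ with $|F(x+v)-F(x)|\le\tau\|v\|_K$ for all $x\in\mathbb B$ and $v\in\mathbb H(K)$. Then $\Var F(G)\le\tau^2$, and, for $s>0$,
\[
\PP\bigl\{|F(G)-\E F(G)|>\tau\sqrt{2s}\bigr\}\le2e^{-s}.
\]

\noindent\textbf{(F2) Talagrand's comparison theorem} (\cite{Tal}; \cite[Theorems 8.5.5 and 8.6.1]{Ver}). Let $\Xi$ be a separable process on a set $\mathcal B\subset\M$ with $\|\Xi(u)-\Xi(v)\|_{\psi_2}\le\beta\|u-v\|_X$. For a numerical constant $C_0$ and all $x>0$, with probability at least $1-2e^{-x}$,
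\[
\sup_{u,v\in\mathcal B}|\Xi(u)-\Xi(v)|\le C_0\beta\Bigl(\E\sup_{u\in\mathcal B}\dotp Gu+\sqrt x\,\diam\mathcal B\Bigr),
\]
where the diameter is taken in $\|\cdot\|_X$.

\medskip
\noindent\textbf{(F3) Increments of empirical norms} (Liaw, Mehrabian, Plan and Vershynin \cite{LMPV}; \cite[Theorem 9.1.3]{Ver}). Let $\mathbf A$ be a matrix with $n$ independent isotropic rows of subgaussian norm at most $L$. Then, for all vectors $x,y$,
\[
\bigl\|(|\mathbf Ax|-\sqrt n|x|)-(|\mathbf Ay|-\sqrt n|y|)\bigr\|_{\psi_2}\le CL^2|x-y| .
\]

\noindent\textbf{(F4) Products in Sobolev spaces.} For $p>0$ and an integer $l\ge p$,
\[
\|fg\|_{\W^p}\le C\bigl(\|f\|_{L_\infty}\|g\|_{\W^p}+\|g\|_{L_\infty}\|f\|_{\W^p}\bigr),\qquad\|fg\|_{\W^p}\le C\|f\|_{C^l}\|g\|_{\W^p}.
\]
The first bound is \cite[Corollary 2.86]{BCD}. The second follows from Leibniz's rule and interpolation between $\W^0$ and $\W^l$.

\medskip
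\noindent\textbf{(F5) The van Trees inequality} \cite{vT,GL}. Consider a regular parametric model with constant Fisher information matrix $\mathcal I_1$. Let the prior have a smooth density on a box, vanishing on its boundary, with information matrix $\mathcal I_0$. Then every estimator $\tilde\theta$ satisfies
\[
\E(\tilde\theta-\theta)(\tilde\theta-\theta)^T\succeq(\mathcal I_1+\mathcal I_0)^{-1}.
\]

\end{document}
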